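\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainQ}{Main Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\sIC}{\mathsf{sIC}}
\newcommand{\info}{\mathsf{info}}
\newcommand{\sinfo}{\mathsf{sinfo}}
\newcommand{\suc}{\mathsf{success}}
\newcommand{\RSize}{\mathsf{RSize}}
\newcommand{\ok}{\mathbf{1}_{\mathrm{correct}}}
\newcommand{\eps}{\varepsilon}

\title{The Information Complexity of Decision Trees by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Ben-David, and Blais (2026) stated three main results on the information
complexity of decision trees. We revisit all three using one elementary pruning lemma.

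\paragraph{Amortized size is information.}
We give a short proof, at full strength, of their theorem that information complexity
is the amortized logarithm of tree size. Each direction takes one paragraph. Strong
typicality, the continuity lemma, and the chain rule are no longer needed.

\paragraph{Information bounds tree size.}
Their compression theorem follows from the same lemma and Markov's inequality, with
the factor $4/\eps^2$ improved to $1/\eps$.

\paragraph{Direct products lose a logarithm.}
Their direct product theorem for success-conditioned information complexity is false
if the implied constant is universal. We prove that it holds for $n$ copies with a loss
of $O(\log n)$, and that this loss is necessary.
\end{abstract}

\section{Introduction}

In communication complexity, the information revealed by the best protocol for a
function is exactly the per-copy cost of computing many copies of that
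function~\cite{BR11}. Agarwal, Ben-David, and Blais~\cite{ABB26} recently found the
counterpart of this fact for query algorithms. Let $f\colon\{0,1\}^k\to\{0,1\}$, let
$\mu$ be a distribution on its inputs, and let $\gamma$ be a success probability. They
define
\[
  \IC^\mu_\gamma(f)=\min_{R\,:\,\suc(R)\ge\gamma} \mathrm{I}(X;L\mid T),
\]
where the tree $T$ is drawn from the randomized decision tree $R$, the input $X$ is
drawn from $\mu$, and $L$ is the leaf of $T$ containing $X$. The resource that this
quantity captures is the \emph{size} of a tree, meaning its number of leaves.

The arguments in~\cite{ABB26}, which are the only earlier ones we know of, use a
different set of tools for each result.

\begin{description}
\item[Amortization.] The upper bound applies strong typicality to the random seeds
and the conditional typicality lemma to the leaves, and then appeals to a continuity
lemma. The lower bound expands mutual information query by query, using the chain rule
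and the conditional independence of the copies.

\item[Compression.] Trees with large information cost are discarded first. Unlikely
leaves of the surviving trees are discarded in a second round.

\item[Direct products.] The discounted score of Ben-David and Blais~\cite{BB25} is
adapted to information cost, together with its tensorization and equivalence lemmas.
\end{description}

Yet the information cost of a tree is the mean of a single real random variable, the
\emph{surprisal} of the leaf reached. This is observed in~\cite{ABB26}, and it suggests
a question.

\begin{mainQ}
How much of the theory follows from one threshold on the surprisal?
\end{mainQ}

\subsection{Our Results}

The amortization and compression theorems follow in a few lines each. The same threshold
also leads to the correct form of the direct product theorem. No result
of~\cite{ABB26} is used in our proofs.

\subsubsection*{Amortized Size is Information}

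Our main contribution is a simpler proof of the central theorem of~\cite{ABB26}. Write
$f^n$ for $n$ copies of $f$. Let $\RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)$ be the least
$N$ such that some distribution over trees with at most $N$ leaves gets each of the $n$
output bits right with probability at least $\gamma$ under $\mu^n$.

\begin{theorem}[{Amortization; \cite[Theorem 1.1]{ABB26}}]\label{thm:amort}
For all $f$, $\mu$, and $\gamma<1$,
\[
  \lim_{n\to\infty}\frac1n\log \RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)=\IC^\mu_\gamma(f).
\]
\end{theorem}

The complete proof consists of Lemma~\ref{lem:prune} and the two paragraphs in
Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsubsection*{Information Bounds Tree Size}

Write $\RSize^\mu_\gamma(f)$ for the case $n=1$ of the size measure above.

\begin{theorem}[Compression]\label{thm:compress}
For all $f$, $\mu$, $\gamma$, and $0<\eps\le\gamma-\frac12$,
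\[
  \log\RSize^\mu_{\gamma-\eps}(f)\le \frac1\eps\,\IC^\mu_\gamma(f).
\]
\end{theorem}

This implies \cite[Theorem 1.3]{ABB26}, in which the factor is $4/\eps^2$.

\subsubsection*{Direct Products Lose a Logarithm}

The \emph{success-conditioned} information complexity $\sIC$ is defined like $\IC$,
except that the surprisal is averaged only over the runs with a correct output.
Theorem~1.4 of~\cite{ABB26} asserts that
\begin{equation}\label{eq:claim}
  \sIC^{\mu^n}_{\gamma^n}(f^n)=\Omega\big(n\cdot\sIC^\mu_\gamma(f)\big),
\end{equation}
where on the left all $n$ outputs must be right simultaneously with probability
$\gamma^n$. The argument given there would yield a universal constant. We do not prove
the statement in that form, because it is false, even for $\gamma=\frac23$.

\begin{theorem}[Counterexample]\label{thm:counter}
For every $n\ge3$ there are $f$ and $\mu$ with
\[
  \sIC^\mu_{2/3}(f)\ge\tfrac13\ln\tfrac n2
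  \qquad\text{and}\qquad
  \sIC^{\mu^n}_{(2/3)^n}(f^n)\le 8n .
\]
\end{theorem}

A factor of $\Omega(\log n)$ must therefore be lost in~\eqref{eq:claim}. The next
theorem shows that this is the worst case.

\begin{theorem}[Direct Product Theorem]\label{thm:dpt}
Fix $f$, $\mu$, and $\gamma\in(\frac12,1]$.
\begin{enumerate}
\item There is a number $K=K(f,\mu,\gamma)\ge2$ such that for all $n\ge1$,
\[
  \sIC^{\mu^n}_{\gamma^n}(f^n)\ \ge\ \frac{n\,\IC^\mu_\gamma(f)}{4\log(2\min\{n,K\})}
  \ \ge\ \frac{n\,\sIC^\mu_\gamma(f)}{8\log(2\min\{n,K\})}.
\]
\item For all $n\ge1$ and $0<\delta<\gamma-\frac12$,
\[
  \sIC^{\mu^n}_{\gamma^n}(f^n)\ \ge\ \frac{n\,\IC^\mu_{\gamma-\delta}(f)}{2\ln(1/\delta)}.
\]
\end{enumerate}
\end{theorem}

Part~1 also proves~\eqref{eq:claim} under the weaker reading in which the constant may
depend on $f$, $\mu$, and $\gamma$. Part~2 recovers the distribution-free form
of~\eqref{eq:claim} for each fixed $\gamma\in(\frac12,1)$; see
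Corollary~\ref{cor:free}. Appendix~\ref{app:gap} locates the step that fails
in~\cite{ABB26}. The theorem of~\cite{BB25} concerns the number of queries and is
unaffected.

\subsection{Proof Overviews}

We use two facts about surprisal throughout. At most $2^t$ leaves have surprisal at
most $t$, and a tree can be pruned down to exactly these leaves. Also, the surprisal
of a leaf for $n$ copies is the sum of $n$ single-copy surprisals, leaf by leaf.

\paragraph{Amortization and Compression.}
The upper bound in Theorem~\ref{thm:amort} is Shannon's source coding
argument~\cite{Sha48}, applied to the total surprisal. Discarding unlikely leaves is an
idea of~\cite{ABB26}, and the lower bound uses the same standard embedding as that paper.
The simplification lies in the analysis. Our threshold is the same for every tree in the
support, so the random seeds need no separate treatment. The leaf-by-leaf identity
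replaces the chain rule computation.

\paragraph{Direct Product Theorems.}
We follow the plan of~\cite{BB25,ABB26}: bound a weighted success probability for one
copy, tensorize, and apply Jensen's inequality. Tensorization is proved by Drucker's
potential argument~\cite[Section 3]{Dru12}, which Belov, Erkhov, and
Osinenko~\cite[Lemma 3]{BEO26} have already applied to the discounted score for depth.
The new step is the single-copy bound. Pruning gives such a bound for a weight that
decreases \emph{linearly} to zero, and the logarithm is the price of passing to an
exponential weight. That passage adds a small buffer to the weight, a device that
Drucker also mentions. The counterexample makes a few copies expensive and the rest
cheap, in the spirit of Shaltiel's examples~\cite{Sha03}.

\section{Preliminaries}

Logarithms are base $2$ unless written $\ln$, and $(a)_+=\max\{a,0\}$. A decision tree
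never queries a bit twice on one path. There are thus finitely many trees for a given
function, and a randomized tree is a distribution over them. We identify each node with
the subcube of inputs that reach it.

\subsection{Surprisal and Information Complexity}

The \emph{surprisal} of a subcube $\ell$ is $s(\ell)=\log(1/\mu(\ell))$. Subcubes of
measure zero contribute nothing to the sums and expectations below. Since $T$ and $X$
determine $L$, the information cost of a randomized tree $R$ is
\begin{equation}\label{eq:info}
  \info(R)=\mathrm{I}(X;L\mid T)=H(L\mid T)=\E[s(L)].
\end{equation}
In particular, $\info(R)\le\log N$ if every tree in the support has at most $N$ leaves.

A leaf of a tree for $f^n$ is a product $L=L_1\times\dots\times L_n$, where $L_i$
records the bits read from the $i$th copy. Since $\mu^n(L)=\prod_i\mu(L_i)$,
\begin{equation}\label{eq:add}
  s(L)=s(L_1)+\dots+s(L_n).
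\end{equation}

Let $\ok$ indicate that the entire output is right, so that $\suc(R)=\E[\ok]$. Put
$\sinfo(R)=\E[s(L)\mid\text{correct}]$. Then $\sIC^\mu_\gamma(f)$ is the minimum of
$\sinfo(R)$ subject to $\suc(R)\ge\gamma$, and likewise for $f^n$. As
$\sinfo(R)\le\info(R)/\suc(R)$,
\begin{equation}\label{eq:sic}
  \sIC^\mu_\gamma(f)\le2\,\IC^\mu_\gamma(f)\qquad\text{for }\gamma\ge\tfrac12 .
\end{equation}
In~\cite{ABB26}, every leaf is labelled with a most likely output. All our statements
hold with or without this convention.

\subsection{Pruning a Tree}

The following lemma applies to any input distribution and any set of outputs.

\begin{lemma}[Pruning Lemma]\label{lem:prune}
Let $T$ be a tree and $t\ge0$. Call a leaf $\ell$ of $T$ \emph{likely} if
$s(\ell)\le t$. Some tree $T'$ with at most $2^t$ leaves agrees with $T$ on every input
in a likely leaf. If $T$ has a likely leaf, then each leaf of $T'$ contains exactly one
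of them.
\end{lemma}

\begin{proof}
The likely leaves are disjoint and each has measure at least $2^{-t}$, so there are at
most $2^t$ of them. If there are none, take a one-leaf tree. Otherwise, delete every node
that is not on a path from the root to a likely leaf, and bypass every node that is left
with a single child. Only the likely leaves remain as leaves. The path to each of them
has merely lost some queries, so an input that followed it before still follows it.
\end{proof}

To \emph{prune a randomized tree at $t$}, apply the lemma to every tree in its support.
The output then changes with probability at most $\Pr[s(L)>t]$.

\section{Amortized Size is Information}

This section proves Theorem~\ref{thm:amort}. Put $I=\IC^\mu_\gamma(f)$ and
$N_n=\RSize^{\mu^n}_{\gamma^{\otimes n}}(f^n)$.

\subsection{Upper Bound on Amortized Size}\label{sec:upper}

Fix $\eta\in(0,1)$. Let $A$ read the whole input and answer correctly with probability
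$\eta$, and otherwise run an algorithm attaining $I$. Then
$\suc(A)\ge\gamma+\eta(1-\gamma)$ and $\info(A)\le I+\eta k$. Run $A$ independently on
each of the $n$ copies. By~\eqref{eq:info} and~\eqref{eq:add}, the surprisal of the leaf
reached is a sum of $n$ independent, identically distributed variables of mean
$\info(A)$. By the weak law of large numbers, for all large $n$ it exceeds
$t=n(I+\eta k+\eta)$ with probability at most $\eta(1-\gamma)$, which is positive since
$\gamma<1$. Prune at $t$. Every output bit is still right with probability at least
$\gamma$, so $\log N_n\le t$. Letting $\eta\to0$ gives
\[
  \limsup_{n\to\infty}\frac1n\log N_n\le I.
\]

\subsection{Lower Bound on Amortized Size}\label{sec:lower}

Let $B$ attain $N_n$, and let $L$ be the leaf reached by $T\sim B$ on
$(X_1,\dots,X_n)\sim\mu^n$. Fix $i$. Hard-wire the inputs $X_j$ with $j\ne i$ into $T$,
and keep only the $i$th output bit. The resulting random tree is independent of $X_i$
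and computes $f(X_i)$ with probability at least $\gamma$. It reads exactly those bits of
$X_i$ that $T$ reads, so the leaf it reaches is $L_i$. Hence $I\le\E[s(L_i)]$
by~\eqref{eq:info}. Summing over $i$ and using~\eqref{eq:add},
\[
  nI\le\E[s(L)]=\info(B)\le\log N_n .
\]
Together with the upper bound, this proves Theorem~\ref{thm:amort}.\qed

\section{Information Bounds Tree Size}

For a single copy, Markov's inequality takes the place of the law of large numbers.

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Take an algorithm attaining $I=\IC^\mu_\gamma(f)$, and prune it at $t=I/\eps$. Its
surprisal is nonnegative with mean $I$, so $\Pr[s(L)>t]\le\eps$. The pruned algorithm has
size at most $2^t$ and success probability at least $\gamma-\eps$.
\end{proof}

\section{Direct Products Lose a Logarithm}

This section proves Theorems~\ref{thm:dpt} and~\ref{thm:counter}. Nothing in it is needed
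for the two theorems already proved.

\subsection{Tensorization for Weighted Success}

The first lemma extends \cite[Lemma 5]{BB25} and \cite[Lemma 5.2]{ABB26}, in the
direction we need, to arbitrary weights.

\begin{lemma}[Tensorization]\label{lem:tensor}
Let $w$ be a nonnegative function on the subcubes of $\{0,1\}^k$. If every tree for $f$
satisfies $\E[\ok\, w(L)]\le W$, then every randomized tree for $f^n$ satisfies
$\E[\ok\prod_i w(L_i)]\le W^n$.
\end{lemma}

\begin{proof}
By averaging, it suffices to treat a deterministic tree $B$ for $f^n$. For a subcube
$\rho$ of $\{0,1\}^k$, let $V(\rho)$ be the maximum of
\[
  \sum_{\ell}\mu\big(\ell\cap f^{-1}(\text{label of }\ell)\big)\,w(\ell)
\]
over all decision trees whose root is $\rho$, the sum being over their leaves. Then
$V(\{0,1\}^k)\le W$. Stopping at once shows that
$V(\rho)\ge\mu(\rho\cap f^{-1}(b))\,w(\rho)$ for both bits $b$. If a query splits $\rho$
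into $\rho'$ and $\rho''$, then making this query first shows that
$V(\rho)\ge V(\rho')+V(\rho'')$.

Give the node $\rho_1\times\dots\times\rho_n$ of $B$ the potential $\prod_iV(\rho_i)$.
A query splits just one factor, so the potential of a node is at least the total
potential of its two children. Therefore $W^n$ is at least the total potential of the
leaves. A leaf $\ell$ with label $(b_1,\dots,b_n)$ has potential at least
$\prod_i\mu(\ell_i\cap f^{-1}(b_i))\,w(\ell_i)$, which is its contribution to the
expectation.
\end{proof}

\subsection{From Information Complexity to Weighted Success}

The next lemma takes the place of the equivalence lemma \cite[Lemma 5.5]{ABB26}.

\begin{lemma}\label{lem:weight}
Let $\beta\in(\frac12,1]$ and suppose that $I=\IC^\mu_\beta(f)>0$. There are $t>0$ and
$u\in(0,\frac12]$ with $tu=I/2$ such that every tree $T$ for $f$ satisfies
\begin{align}
  \E\big[\ok\,(1-s(L)/t)_+\big]&\le\beta-u, \label{eq:lin}\\
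  \E\big[\ok\;\eta^{\,s(L)/t}\big]&\le\beta-u+\eta
     \qquad\text{for all }\eta\in(0,1). \label{eq:exp}
\end{align}
\end{lemma}

\begin{proof}
As a function of the success probability, $\IC^\mu(f)$ is the value of a finite linear
program, so it is convex and piecewise linear on $[0,1]$. It vanishes at $\frac12$. It
therefore has a supporting line at $\beta$ whose slope, call it $2t$, is finite and at
least $I/(\beta-\frac12)$. Put $u=I/(2t)\le\beta-\frac12$. Every tree $T'$ satisfies
$\info(T')\ge I+2t(\suc(T')-\beta)$, that is,
\begin{equation}\label{eq:line}
  \suc(T')-\frac{\info(T')}{2t}\le\beta-u .
\end{equation}

If $T$ has no leaf of surprisal at most $t$, then the left side of~\eqref{eq:lin} is
zero and we are done. Otherwise, prune $T$ at $t$ and relabel each leaf with a most
likely value of $f$, obtaining $T'$. For a leaf $\ell$ of either tree, let $c(\ell)$ be
the measure of the inputs in $\ell$ on which its label is right. If the leaf $\ell'$ of
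$T'$ contains the likely leaf $\ell$ of $T$, then $s(\ell')\le s(\ell)\le t$ and
$c(\ell')\ge\max\{c(\ell),\mu(\ell')/2\}$. Hence
\[
  \sum_{\ell\text{ likely}}c(\ell)\Big(1-\frac{s(\ell)}t\Big)
  \le\sum_{\ell'}c(\ell')\Big(1-\frac{s(\ell')}t\Big)
  \le\suc(T')-\frac{\info(T')}{2t},
\]
and~\eqref{eq:lin} follows from~\eqref{eq:line}.

Finally, $\eta^a\le(1-a)_++\eta$ for all $a\ge0$. This holds by convexity for $a\le1$ and
by monotonicity for $a\ge1$. So~\eqref{eq:lin} implies~\eqref{eq:exp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dpt}}

Let $B$ compute $f^n$ with probability at least $\gamma^n$, and put $C=\sinfo(B)$.
Suppose that $w\ge0$ and $v\ge0$ are such that $\E[\ok\,w(L)]\le\gamma-v$ for every
single-copy tree. By Lemma~\ref{lem:tensor}, $B$ satisfies
\begin{equation}\label{eq:cond}
  \E\Big[\prod_i w(L_i)\Bigm|\text{correct}\Big]\le\frac{(\gamma-v)^n}{\gamma^n}\le e^{-vn}.
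\end{equation}
When $w=\eta^{s/t}$, the product is $\eta^{s(L)/t}$ by~\eqref{eq:add}. Jensen's
inequality then gives $\eta^{C/t}\le e^{-vn}$, that is,
\begin{equation}\label{eq:jensen}
  C\ge\frac{tvn}{\ln(1/\eta)}.
\end{equation}
In each part below, the claim is trivial if $I=0$, so we assume $I>0$.

\paragraph{Part 1.}
Apply Lemma~\ref{lem:weight} with $\beta=\gamma$, and put $K=1/u$. If $n\ge K$,
use~\eqref{eq:exp} with $\eta=u/2$. Then~\eqref{eq:jensen} holds with $v=u/2$, so
$C\ge nI/(4\ln(2K))$. If $n<K$, use~\eqref{eq:lin}, so that~\eqref{eq:cond} holds with
$w=(1-s/t)_+$ and $v=u$. Since $\prod_i(1-a_i)_+\ge1-\sum_ia_i$ for $a_i\ge0$, and since
$un<1$,
\[
  1-C/t\le e^{-un}\le1-un/2 .
\]
Thus $C\ge nI/4$. In both cases $C\ge nI/(4\log(2\min\{n,K\}))$. The second inequality
of part~1 is~\eqref{eq:sic}.

\paragraph{Part 2.}
Apply Lemma~\ref{lem:weight} with $\beta=\gamma-\delta$, and use~\eqref{eq:exp} with
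$\eta=\delta$. Then~\eqref{eq:jensen} holds with $v=u$, so
$C\ge nI/(2\ln(1/\delta))$.\qed

\medskip
Omitting the superscript on $\sIC$ denotes the supremum over input distributions.

\begin{corollary}\label{cor:free}
For each $\gamma\in(\frac12,1)$ there is $c_\gamma>0$ such that
$\sIC_{\gamma^n}(f^n)\ge c_\gamma\, n\,\sIC_\gamma(f)$ for all $f$ and $n$.
\end{corollary}

\begin{proof}
Put $\delta=(\gamma-\frac12)/3$ and $M=\sup_\mu\IC^\mu_{\gamma-\delta}(f)$. By
Theorem~\ref{thm:compress}, for each $\mu$ some tree of size at most $2^{M/\delta}$
succeeds with probability at least $\frac12+\delta$. By the minimax theorem for finite
zero-sum games, one distribution over trees of this size does so on every input. A
majority vote of $O_\gamma(1)$ runs has success probability at least $\gamma$ and size
$2^{O_\gamma(M)}$. So $\sIC_\gamma(f)=O_\gamma(M)$ by~\eqref{eq:sic}, while
$\sIC_{\gamma^n}(f^n)=\Omega_\gamma(nM)$ by part~2 of Theorem~\ref{thm:dpt}.
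\end{proof}

We leave open whether $c_\gamma$ can be taken independent of $\gamma$, as stated in
\cite[Theorem 5.6]{ABB26}.

\subsection{Proof of Theorem~\ref{thm:counter}}

Put $m=2^n$, $a=\frac1n\ln\frac n2$, and $p=\frac23e^{-a}$. Since $0<a\le\frac14$,
\[
  \tfrac12\le p\le\tfrac23-\tfrac a3
  \qquad\text{and}\qquad
  \tfrac n2\,p^n=\big(\tfrac23\big)^n .
\]
For $x\in\{0,1\}^m$ and $y\in\{0,1\}$, let $f(x,y)=\mathsf{OR}(x)\oplus y$. Under $\mu$,
the bit $y$ is uniform and independent of $x$. The string $x$ is zero with probability
$p$, and is otherwise a uniformly random string of Hamming weight one.

\paragraph{One copy.}
Consider a leaf $\ell$ at which no $1$ has been seen in $x$. For each value of $y$, its
label is right on only one of the events $x=0$ and $x\ne0$. As $p\ge\frac12$, the measure
of the inputs in $\ell$ on which it is right is at most $\mu(\ell\cap\{x=0\})$. These
leaves therefore contribute at most $p$ to the success probability.

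So an algorithm with success probability at least $\frac23$ is correct \emph{and} sees a
$1$ in $x$ with probability at least $\frac23-p\ge a/3$. A leaf at which a $1$ has been
seen in $x$ has measure at most $1/m$, and hence surprisal at least $n$. Thus both
$\info$ and $\sinfo$ are at least
\[
  \E[\ok\,s(L)]\ge\frac{na}3=\frac13\ln\frac n2 .
\]

\paragraph{Many copies.}
Let $B$ read all $n$ strings $x$, and let $G$ be the event that at most one of them is
nonzero. On $G$, the tree reads all the bits $y$ and answers correctly. Off $G$, it stops
and guesses; every guess is then right with probability exactly $2^{-n}$. Since
$1-p\ge p/2$,
\[
  \suc(B)\ge\Pr[G]\ge np^{n-1}(1-p)\ge\tfrac n2\,p^n=\big(\tfrac23\big)^n .
\]
Each bit $y$ and each zero string has surprisal at most $1$, and each nonzero string has
surprisal at most $\log(3m)\le 2n$. So $s(L)\le4n$ on $G$, and $s(L)\le2n^2$ off $G$.
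Using $n(3/4)^n\le2$,
\[
  \sinfo(B)\le4n+\frac{2^{-n}\cdot2n^2}{(2/3)^n}\le8n .
\]
This proves Theorem~\ref{thm:counter}.\qed

\medskip
Pruning $B$ at $4n$ leaves a tree of size at most $2^{4n}$ with success probability at
least $(2/3)^n$, although $n\,\IC^\mu_{2/3}(f)=\Omega(n\log n)$. So the distributional
size bound $\Omega(n\,\IC^\mu_\gamma(f))-n$ on the logarithm of the tree size, which is
deduced from~\eqref{eq:claim} in \cite[Theorem 5.7]{ABB26}, also fails with a universal
constant.

\appendix

\section{Truncation by Surprisal and Where It Fails}\label{app:gap}

The argument for~\eqref{eq:claim} relies on \cite[Proposition 5.3]{ABB26}. A special case
of that proposition says that if a tree maximizes $\E[\ok\,e^{-\alpha s(L)}]$ and
$d=2\ln2/\alpha$, then
\[
  \Pr[\text{correct and }s(L)>2d]\le\tfrac23\Pr[\text{correct and }s(L)>d].
\]
Its proof cuts off the nodes of cost above a threshold. It assumes that the cheaper
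leaves keep their scores, and that the affected inputs can still be guessed with
probability $\frac12$ at a cost no greater than the threshold. This is valid for depth,
because siblings have the same depth. With surprisal, one answer to a query can be cheap
and the other very expensive. The expensive answer cannot be removed without disturbing
the cheap one.

A single bit shows the problem. Let $f(x)=x$ with $\Pr[x=1]=q=2^{-320}$, and let
$\alpha=(\ln2)/64$. Then $d=128$ and $e^{-\alpha s(\ell)}=\mu(\ell)^{1/64}$. Guessing
scores at most $1-q$, while reading the bit scores
\[
  (1-q)^{1+1/64}+q^{1+1/64}\ge1-q-\frac q{64}+\frac q{32}>1-q .
\]
So reading the bit is optimal. One leaf has surprisal less than $1$ and the other has
surprisal $320>2d$. Both probabilities in the claimed inequality therefore equal $q$,
and the inequality fails.

\end{document}
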